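# Exact bilayers and convergence to Helfrich flow for the multicomponent functionalized Cahn–Hilliard energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Promislow and Wu showed that the multicomponent functionalized Cahn–Hilliard (FCH) energy of a certain trial function, the quasi-bilayer, is a Canham–Helfrich energy at leading order. We prove the matching lower bound. Under an explicit pearling stability condition we prove two further results, in every dimension and for any number of species. First, every nondegenerate area-constrained critical point of the Canham–Helfrich energy is the limit of exact critical points of the FCH energy with the same Morse index. Second, for well-prepared data the $H^{-1}$ gradient flow converges to the area-preserving Helfrich flow, a limit previously derived only formally.

## 1. Introduction

### 1.1 Setting

Let $\Omega$ be a flat torus of dimension $d\ge2$, and let $N\ge1$. Let $W:\mathbb R^N\to\mathbb R$ and $V:\mathbb R^N\to\mathbb R^N$ be smooth, with $W(0)=0$, $W'(0)=V(0)=0$ and $K:=W''(0)>0$. For $\eta_1,\eta_2\in\mathbb R$, the weak multicomponent FCH energy of [PW] is
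$$F(u)=\int_\Omega \tfrac12|R(u)|^2-\varepsilon^2\Big(\tfrac{\eta_1}2|\varepsilon\nabla u|^2+\eta_2W(u)\Big),\qquad R(u)=\varepsilon^2\Delta u-W'(u)+\varepsilon V(u).$$
Write $F'$ for its $L^2$ gradient. On the slow time scale, the $H^{-1}$ gradient flow is
$$\varepsilon^2u_t=\Delta F'(u).\tag{1}$$

As in [PW], assume that $\phi''=W'(\phi)$ has a nonzero solution $\phi(z)$ homoclinic to $0$, and that $L=\partial_z^2-W''(\phi)$ has kernel $\mathbb R\phi'$. Write $L^{-1}$ for the inverse on functions orthogonal to $\phi'$, and put
$$\mathbf M=\int\phi,\quad M_1=\int|\phi'|^2,\quad M_2=\int|\phi|^2,\quad a_0=-\frac1{M_1}\int V(\phi)\cdot\phi',\quad \phi_1=-L^{-1}\big(a_0\phi'+V(\phi)\big).$$
We assume $\mathbf M\ne0$, which is automatic for nonnegative volume fractions. Let $\Pi$ be the orthogonal projection onto $\mathbf M^\perp$.

An *interface* $\Gamma$ is the smooth boundary of an open subset of $\Omega$. It has outer normal $\nu$, signed distance $r$, second fundamental form $\mathrm{II}=\nabla\nu$, principal curvatures $\kappa_i$, and mean curvature $H=\sum\kappa_i$. Set $b=H-a_0$. The Canham–Helfrich energy and its first variation are
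$$\mathcal H(\Gamma)=\frac{M_1}2\int_\Gamma(b^2-\eta_1-\eta_2),\qquad \mathcal H'=M_1\Big(-\Delta_\Gamma H-|\mathrm{II}|^2b+\tfrac12H(b^2-\eta_1-\eta_2)\Big).$$
Near $\Gamma$ we write $x=s+r\nu(s)$ with $s\in\Gamma$. We fix a cutoff $\chi=\chi(r)$ supported in this tube and equal to $1$ near $\Gamma$.

### 1.2 Previous results

Theorem 1 of [PW] constructs, for each $\Gamma$, a quasi-bilayer $u_q$ with $F(u_q)=\varepsilon^3\mathcal H(\Gamma)+O(\varepsilon^4)$. It gives no lower bound and does not show that a critical point lies near $u_q$. The limit of (1) is derived formally in [PW, Formal Result 1], following [DP1] for $N=1$.

The strongest related rigorous results that I know are the following.

- Dai and Promislow [DP2] prove a lower bound for a scalar model with a nonsmooth well. They assume support in an $O(\varepsilon)$-neighbourhood of a fixed interface and extra bounds on tangential derivatives.
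- For $N=1$, exact bilayers are known over flat, cylindrical and spherical interfaces [DHPW]. Exact pearled states are known over lines and circles [PW2].
- For $N=1$ and $d=2$, Hayrapetyan and Promislow proved nonlinear stability of circular bilayers in the weak scaling; see the account in [KP]. Chen and Promislow treat the mass-preserving $L^2$ flow in the strong scaling, also for $N=1$ and $d=2$. They prove stability of a bilayer manifold [CP1] and justify the interface law near circles [CP2].
- For several species, [CDPV] gives a spectral criterion for robust pearling stability in a more general class of energies.
- Convergence of $L^2$ flows to Willmore flow is known for scalar *heteroclinic* fronts [FL, C]. There $L\le0$.

For bilayers, $L$ has positive eigenvalues. These produce an unbounded number of nearly neutral "pearling" modes as $\varepsilon\to0$. To my knowledge, Theorems B and C below are new even for $N=1$.

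### 1.3 Results

**Theorem A (lower bound).** *Let $u_\varepsilon\in H^2(\Omega)$ be bounded in $L^\infty$. Suppose that, for some $\gamma_\varepsilon\to0$ in $C^1(\Gamma)$,*
$$\varepsilon^{-1}\int_\Omega\Big|u_\varepsilon-\chi\,\phi\Big(\frac{r-\gamma_\varepsilon(s)}\varepsilon\Big)\Big|^2\to0 .$$
*Then $\liminf\varepsilon^{-3}F(u_\varepsilon)\ge\mathcal H(\Gamma)$.*

Quasi-bilayers attain this bound. No bound on derivatives of $u_\varepsilon$ is assumed.

Let $\lambda_1,\dots,\lambda_J$ be the positive eigenvalues of $L$, with orthonormal eigenfunctions $\psi_j$. Differentiating the eigenvalue equation gives
$$W'''(\phi)(\phi',\psi_j)=(L-\lambda_j)\psi_j'.\tag2$$
Hence $W'''(\phi)(\psi_j,\psi_j)\perp\phi'$. With derivatives of $V$ and $W$ evaluated at $\phi$, define
$$\xi_j=L^{-1}W'''(\psi_j,\psi_j),\qquad S_j=\int\xi_j,\qquad \omega=V'^{\,T}-V',$$
$$\beta_j=\int\omega\phi'\cdot\xi_j+V''(\psi_j,\psi_j)\cdot\phi'+2V'\psi_j\cdot\psi_j'.$$
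A pair $(\Gamma,m)$, with $m\in\mathbb R^N$, is *pearling stable* if the $\lambda_j$ are distinct and
$$q_{ij}:=\lambda_j(\eta_2-\eta_1-2b\kappa_i)-m\cdot S_j+b\beta_j>0\quad\text{on }\Gamma\text{ for all }i,j.\tag{P}$$
The terms without $b$ correspond to the scalar pearling condition in [KP, CP1].

Put
$$\mathbf c(\Gamma,m)=\Pi\Big(|\Omega|K^{-2}m+|\Gamma|\int\phi_1+\int_\Gamma H\int z\phi\Big).$$
We call a family $u_\varepsilon$ a *bilayer over $(\Gamma,m)$* if
$$\int_\Omega u_\varepsilon=\varepsilon|\Gamma|\mathbf M+\varepsilon^2\mathbf c(\Gamma,m),\qquad F(u_\varepsilon)=\varepsilon^3\mathcal H(\Gamma)+O(\varepsilon^4),$$
and
$$u_\varepsilon-\phi(r_\varepsilon/\varepsilon)-\varepsilon\phi_1(r_\varepsilon/\varepsilon)-\varepsilon^2K^{-2}m\quad\text{is }O(\varepsilon^2)\text{ in }L^\infty\text{ and }O(\varepsilon^3)\text{ in }L^1.$$
Here $r_\varepsilon$ is the signed distance to a normal graph over $\Gamma$ of size $O(\varepsilon)$ in every $C^k$.

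Call $(\Gamma,m)$ *critical* if $H\not\equiv0$ and $\mathcal H'=(m\cdot\mathbf M)H$. Let $\mathcal J$ be the second variation of $\mathcal H-(m\cdot\mathbf M)|\Gamma|$ at such a pair. It is self-adjoint, with principal part $M_1\Delta_\Gamma^2$. Let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of its quadratic form on
$$Y=\{h\in H^2(\Gamma):\ h\perp H,\ \ h\perp e\cdot\nu\text{ for all }e\in\mathbb R^d\},$$
with orthogonality taken in $L^2$. The pair is *nondegenerate* if no $\mu_l$ vanishes.

**Theorem B (exact equilibria).** *Let $(\Gamma,m)$ be critical, nondegenerate and pearling stable. For all small $\varepsilon$ there is a smooth $u_\varepsilon$ with $F'(u_\varepsilon)$ constant, and these functions form a bilayer over $(\Gamma,m)$.*

*On mean-zero functions, the kernel of $F''(u_\varepsilon)$ consists of translations. For each fixed $l$, the $l$-th remaining eigenvalue is $\varepsilon^4(\mu_l/M_1+o(1))$. In particular, the constrained Morse indices of $u_\varepsilon$ and $\Gamma$ agree.*

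*If $\mu_1>0$, then $u_\varepsilon$ is a strict $C^2$-local minimizer of $F$ at fixed mass, modulo translations.*

**Theorem C (dynamics).** *Let $(\Gamma_t,m_t)$, $0\le t\le T$, be a smooth family with normal velocity $v$ that solves*
$$M_2v+\mathcal H'-(m\cdot\mathbf M)H=0,\qquad|\Gamma_t|=A,\qquad\mathbf c(\Gamma_t,m_t)=\mathbf c_0\tag3$$
*for constants $A$ and $\mathbf c_0$. Suppose that at each time $H\not\equiv0$ and the pair is pearling stable. Then there are smooth functions $u^a_\varepsilon(x,t)$ with the following property.*

*Fix an integer $k>d/2+2$, and let $\varepsilon$ be small. Let $u_\varepsilon(0)$ have the same mass as $u^a_\varepsilon(0)$, with*
$$\delta_\varepsilon:=\|u_\varepsilon(0)-u^a_\varepsilon(0)\|_{H^k}\le\varepsilon^{7+d/2}.$$
*Then the solution of (1) exists on $[0,T]$, and for every $n$*
$$\sup_{[0,T]}\|u_\varepsilon-u_\varepsilon^a\|_{L^\infty}\le C\varepsilon^{-1-d/2}\delta_\varepsilon+C_n\varepsilon^n.$$
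*Moreover, $u_\varepsilon(t)$ is a bilayer over $(\Gamma_t,m_t)$, uniformly in $t$.*

The first two equations in (3) are the flow of [PW], and they determine $m\cdot\mathbf M$. The third determines the other $N-1$ components of $m$. Indeed, $\mathbf M\cdot K^2\mathbf M>0$ implies that
$$m\mapsto(m\cdot\mathbf M,\ \Pi K^{-2}m)\quad\text{is invertible.}\tag4$$

### 1.4 Scope and method

Condition (P) can be met along any smooth area-preserving Helfrich flow on $[0,T]$. Replacing $(\eta_1,\eta_2)$ by $(\eta_1-\tau,\eta_2+\tau)$ preserves (3) and adds $2\lambda_j\tau$ to $q_{ij}$.

One can often keep $\eta_1>0$ fixed instead. Replacing $(m,\eta_2)$ by $(m+n,\eta_2-2n\cdot\mathbf M/M_1)$ preserves the motion and adds $-n\cdot(S_j+2\lambda_j\mathbf M/M_1)$ to $q_{ij}$. This achieves (P) whenever $0$ is not in the convex hull of these $J$ vectors.

Interfaces with $H\equiv a_0\neq0$ are critical, with $\mathcal J=M_1(\Delta_\Gamma+|\mathrm{II}|^2)^2$. They have $\mu_1>0$ if their only Jacobi fields are translations. Rotational degeneracy is discussed at the end of §7.

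Condition (P) is sufficient, and I do not claim it is necessary. Theorem C does not treat the initial layer of ill-prepared data.

The scheme of combining a high-order approximation with a spectral bound follows [ABC, FL]. The splitting into meander and pearling modes comes from [HP, DHPW]. The main new step is the spectral bound of §5. It rests on an exact completion of the square (§3), obtained from the stress-tensor identity familiar from [RS].

## 2. Two-scale functions

We use
$$\langle f,g\rangle=\varepsilon^{-1}\int_\Omega f\cdot g,\qquad \|f\|^2=\langle f,f\rangle,\qquad\|f\|_k=\|(1-\varepsilon^2\Delta)^{k/2}f\|.$$
On $\Gamma$, we write $|p|_k=\|(1-\varepsilon^2\Delta_\Gamma)^{k/2}p\|_{L^2(\Gamma)}$, while $|p|_{H^k}$ is the unscaled Sobolev norm.

Let $\Gamma_\theta$ be a smooth family of interfaces, with $\theta$ in a compact box. Time may be one of the parameters. Extend $r$ from the tube to a smooth function on $\Omega$ that vanishes only on $\Gamma_\theta$, and put $z=r/\varepsilon$. Functions on $\Gamma$ are extended to the tube independently of $r$. If $\Gamma$ has normal velocity $\gamma$ with respect to a parameter $\tau$, then $r_\tau=-\gamma$ in the tube.

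A *profile* is a function $g(x,z,\theta,\varepsilon)$, smooth up to $\varepsilon=0$, such that $g_z$ and all its derivatives decay uniformly faster than any power of $|z|$. Let $\mathcal S$ be the class of functions $f=g(x,r/\varepsilon,\theta,\varepsilon)$. Let $\mathcal S_0$ be the subclass in which $g$ itself decays.

Elements of $\bigcap_n\varepsilon^n\mathcal S$ are called *flat* and written $O(\varepsilon^\infty)$. They are the smooth functions of $(x,\theta,\varepsilon)$ that vanish to infinite order at $\varepsilon=0$.

Fix a smooth $\vartheta(z)$ equal to $0$ for $z\le0$ and to $1$ for $z\ge1$. Every profile has the form
$$g=g^+\vartheta+g^-(1-\vartheta)+g^0,$$
with $g^\pm$ independent of $z$ and $g^0$ decaying. If a smooth function $a$ vanishes to infinite order on $\Gamma$, then $a\vartheta(r/\varepsilon)$ is smooth in $(x,\theta,\varepsilon)$. This is because the $k$-th derivatives of $\vartheta(r/\varepsilon)$ are $O((|r|+\varepsilon)^{-k})$. We will use three facts.

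**(S1)** The class $\mathcal S$ is closed under products and composition with smooth maps. For a derivative $\partial$ in $x$ or $\theta$,
$$\varepsilon\partial f=(\partial r)g_z+\varepsilon\partial g\in\mathcal S_0+\varepsilon\mathcal S.$$
By Borel's lemma, any series $\sum\varepsilon^kf_k$ with $f_k\in\mathcal S$ has an asymptotic sum in $\mathcal S$.

**(S2)** The *inner part* of $f$ is $g(s,z,\theta,0)$ for $s\in\Gamma$. Its *outer part* is $g^\pm(x,\theta,0)$ on $\{\pm r>0\}$. Both are pointwise limits of $f$, and both vanish if and only if $f\in\varepsilon\mathcal S$. Indeed, if they vanish, take $g$ at $\varepsilon=0$. The $g^\pm$ terms then give a smooth function that vanishes at $\varepsilon=0$, and $g^0$ is divisible by $r=\varepsilon z$.

**(S3)** The integral $\int_\Omega f$ is smooth in $(\theta,\varepsilon)$. To see this, subtract $g^\pm$ on $\{\pm r>0\}$ and use $dx=\varepsilon\prod_i(1+\varepsilon z\kappa_i)\,dz\,ds$. Also, $\|f\|_k=O(\varepsilon^{-1/2})$ for $f\in\mathcal S$, and $\|f\|_k=O(1)$ for $f\in\mathcal S_0$.

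Let $\Delta^{-1}f$ be the mean-zero solution of $\Delta p=f-\bar f$, where $\bar f$ is the mean of $f$.

**Lemma 1.** *The operators $\Delta^{-1}$ and $\nabla\Delta^{-1}$ map $\mathcal S$ to $\mathcal S$, and $\mathcal S_0$ to $\varepsilon\mathcal S$. If $u\in\phi(z)+\varepsilon\mathcal S$ and $\tau$ is any parameter, then*
$$\Delta^{-1}u_\tau\in\varepsilon\mathcal S,\qquad\nabla\Delta^{-1}u_\tau\in r_\tau\,\phi(z)\nabla r+\varepsilon\mathcal S.\tag5$$

*Proof.* Let $f\in\mathcal S_0$, and let $\hat g$ be the second $z$-primitive of its profile that vanishes at $-\infty$. Then $\hat g=(a_1z+a_2)\vartheta$ plus a decaying profile, with $a_1,a_2$ smooth. Since $\varepsilon z=r$, the function $p=\varepsilon^2\hat g$ satisfies
$$p,\ \ \nabla p,\ \ \Delta p-f\ \in\varepsilon\mathcal S.$$

A general $f\in\mathcal S$ is the sum of a smooth function, an element of $\mathcal S_0$, and a term $a\vartheta$ with $a$ smooth. The operator $\Delta^{-1}$ preserves smooth functions. Solving for Taylor coefficients in $r$ and applying Borel's lemma gives a smooth $\alpha=O(r^2)$ such that $\Delta\alpha-a$ vanishes to infinite order on $\Gamma$. Then $\alpha\vartheta$ and its gradient lie in $\mathcal S$, and $\Delta(\alpha\vartheta)-a\vartheta$ is a smooth function plus an element of $\mathcal S_0$.

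We can therefore always find $p$ with $p,\nabla p\in\mathcal S$ and $\Delta p-f\in\text{const}+\varepsilon\mathcal S$. Iterate and sum asymptotically. The remainder is flat, and $\Delta^{-1}$ preserves flatness. This proves the first claim.

For (5), let $\Phi=\int_{-\infty}^z\phi$ and note that $u_\tau-\Delta(\varepsilon r_\tau\Phi)\in\mathcal S_0+\varepsilon\mathcal S$. ∎

## 3. Completing the square

Let $X=\chi b\nabla r$ and $\widetilde R(u)=R(u)-\varepsilon^2\partial_Xu$. Integrating $(\varepsilon^2\Delta u-W'(u))\cdot\partial_Xu$ by parts gives, for every $u$,
$$F(u)=\tfrac12\int_\Omega|\widetilde R(u)|^2+\varepsilon^2G(u),\tag6$$
where
$$\begin{aligned}G(u)=\int_\Omega&\big(\tfrac12|\varepsilon\nabla u|^2+W(u)\big)\operatorname{div}X-\varepsilon^2\partial_iX_j\,\partial_iu\cdot\partial_ju+V(u)\cdot\varepsilon\partial_Xu\\&-\tfrac12|\varepsilon\partial_Xu|^2-\tfrac{\eta_1}2|\varepsilon\nabla u|^2-\eta_2W(u).\end{aligned}$$
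On $\Gamma$ we have $\nabla X=\nabla_\Gamma b\otimes\nu+b\,\mathrm{II}$ and $\operatorname{div}X=bH$. Also $W(\phi)=\frac12|\phi'|^2$. Hence, for $u\in\phi+\varepsilon\phi_1+\varepsilon^2\mathcal S$,
$$\varepsilon^{-1}G(u)=M_1\int_\Gamma\Big(bH-a_0b-\tfrac12b^2-\tfrac{\eta_1+\eta_2}2\Big)+O(\varepsilon)=\mathcal H(\Gamma)+O(\varepsilon).\tag7$$
For the same $u$, the definition of $\phi_1$ and the identity $\Delta r-b=a_0$ on $\Gamma$ give
$$\rho:=\varepsilon^{-2}\widetilde R(u)\in\mathcal S.\tag8$$

**Proof of Theorem A.** We may assume $F(u_\varepsilon)\le C\varepsilon^3$. Then $\|R(u_\varepsilon)\|\le C\varepsilon(1+\|u_\varepsilon\|_1)$. We also have $\|u_\varepsilon\|\le C$ and $\|u_\varepsilon\|_2\le C(\|R(u_\varepsilon)\|+\|u_\varepsilon\|)$. Thus $\|u_\varepsilon\|_2\le C$.

Let $U=\chi\phi((r-\gamma_\varepsilon)/\varepsilon)$ and $w=u_\varepsilon-U$, so that $\|w\|\to0$. Then
$$\|\varepsilon\nabla w\|^2=-\langle\varepsilon^2\Delta u_\varepsilon,w\rangle-\langle\varepsilon\nabla U,\varepsilon\nabla w\rangle\to0.$$
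In the last term, the tangential part of $\varepsilon\nabla U$ tends to zero in norm, and the normal part contributes $O(\|w\|)$ after integration by parts in $r$.

It follows that $\varepsilon^{-1}|G(u_\varepsilon)-G(U)|\le C\|w\|_1\to0$. The computation in (7) gives $\varepsilon^{-1}G(U)\to\mathcal H(\Gamma)$. Finally, $F\ge\varepsilon^2G$ by (6). ∎

## 4. Bilayers to all orders

Put $\psi_0=\phi'/\sqrt{M_1}$ and $\lambda_0=0$. For $0\le j\le J$ define
$$I_jw(s)=\int w(s+\varepsilon z\nu)\cdot\chi\psi_j\,dz.$$
Set
$$E(u)=F'(u)-\varepsilon^2m-\varepsilon^2\Delta^{-1}u_t.$$
The last term is absent if time is not a parameter.

**Proposition 2.** *For every smooth family $(\Gamma_\theta,m_\theta)$ there are $u\in\phi+\varepsilon\phi_1+\varepsilon^2\mathcal S$ and a smooth function $\Lambda(s,\theta,\varepsilon)$, unique up to flat terms, such that*
$$E(u)=-\varepsilon^3M_1^{-1}\Lambda\chi\phi'+O(\varepsilon^\infty),\qquad I_0(u-\phi)=O(\varepsilon^\infty).\tag9$$
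*The outer part of $\varepsilon^{-2}(u-\phi-\varepsilon\phi_1)$ is $K^{-2}m$. The quantities*
$$\varepsilon^{-3}F(u),\qquad\varepsilon^{-1}\int u,\qquad\varepsilon^{-2}\Pi\int u,\qquad\Lambda$$
*are smooth up to $\varepsilon=0$, where they equal, respectively,*
$$\mathcal H(\Gamma),\qquad|\Gamma|\mathbf M,\qquad\mathbf c(\Gamma,m),\qquad M_2v+\mathcal H'-(m\cdot\mathbf M)H.$$

*Proof.* The operator $L$ is a bijection on profiles orthogonal in $z$ to $\phi'$. Indeed, subtracting $-K^{-1}(g^+\vartheta+g^-(1-\vartheta))$ from the unknown reduces the problem to a decaying right side. There the Fredholm alternative applies, and $K>0$ gives decay of the solution.

We first solve (9) with right side $\zeta\chi\phi'$, where $\zeta(s,\theta,\varepsilon)=O(\varepsilon^2)$ is smooth. By (5), (6) and (8), $E(\phi+\varepsilon\phi_1)\in\varepsilon^2\mathcal S$. For $k\ge2$ and any profile $\tilde g$,
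$$E(u+\varepsilon^k\tilde g)-E(u)\in\varepsilon^kL^2\tilde g+\varepsilon^{k+1}\mathcal S.\tag{10}$$
Suppose the current error is $\varepsilon^kg$. Write $g=a(x)\phi'+g^\perp$ with $g^\perp\perp\phi'$. Add $-\varepsilon^kL^{-2}g^\perp$ to $u$ and $\varepsilon^ka|_\Gamma$ to $\zeta$. Add a further term $\varepsilon^k\tilde a(s)\chi\phi'$ to $u$ to correct the normalization. By (10) and (S2), both errors are now of order $\varepsilon^{k+1}$. Asymptotic summation gives existence.

If two solutions differ by $\varepsilon^k\tilde g$, then (10) shows that the inner part of $L^2\tilde g$ is a multiple of $\phi'$, hence zero. The normalization then forces the inner part of $\tilde g$ to vanish. The outer part vanishes since $K^2\tilde g^\pm=0$. So the difference lies in $\varepsilon^{k+1}\mathcal S$, and uniqueness follows by induction.

The outer equation at order $\varepsilon^2$ gives the value $K^{-2}m$. The mass formulas follow by integration, and the energy formula follows from (6)–(8). Smoothness is (S3).

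To find $\zeta$, add a parameter $\tau$ that displaces $\Gamma$ by $\tau\gamma\nu$ and leaves $m$ fixed, where $\gamma$ is any smooth function. By uniqueness, this changes $u$ at $\tau=0$ only by a flat term. At $\tau=0$, using (5),
$$\begin{aligned}\int E(u)\cdot u_\tau&=\partial_\tau F(u)-\varepsilon^2m\cdot\partial_\tau\!\int u+\varepsilon^2\!\int\nabla\Delta^{-1}u_t:\nabla\Delta^{-1}u_\tau\\&=\varepsilon^3\int_\Gamma\gamma\big(\mathcal H'-(m\cdot\mathbf M)H+M_2v\big)+O(\varepsilon^4).\end{aligned}$$
The left side also equals $-M_1\int_\Gamma\zeta\,(\gamma+O(\varepsilon))+O(\varepsilon^\infty)$. Since $\gamma$ is arbitrary, $\zeta=-\varepsilon^3\Lambda/M_1$ with $\Lambda$ as stated. ∎

For this $\tau$-family, put
$$w_\gamma=-\varepsilon u_\tau|_{\tau=0},\qquad\Psi=\chi(\phi'+\varepsilon\phi_1').$$
By (S1) and (S3), for fixed smooth $\gamma$ and fixed $e\in\mathbb R^d$,
$$\|w_\gamma-\gamma\Psi\|_2+\|\varepsilon\partial_eu-(e\cdot\nu)\Psi\|_2=O(\varepsilon^2).\tag{11}$$

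## 5. The spectral estimate

Let $u$ be given by Proposition 2. Put $\mathbb L=F''(u)$ and $Q(w)=\langle\mathbb Lw,w\rangle$. All estimates in this section are uniform in $\theta$. Differentiating (6) twice gives
$$Q(w)=\|\mathcal Aw\|^2+\varepsilon^2B(w),\qquad\mathcal A=\varepsilon^2\Delta-\varepsilon^2\partial_X-W''(u)+\varepsilon V'(u),\tag{12}$$
where
$$B(w)=\big\langle\rho,(\varepsilon V''(u)-W'''(u))(w,w)\big\rangle+\varepsilon^{-1}G''(u)(w,w).$$
The integrand of $B$ is quadratic in $(w,\varepsilon\nabla w)$, with coefficients in $\mathcal S$. The benefit of (6) is that no term of order $\varepsilon$ appears outside the square in (12). In particular,
$$|B(w,w')|\le C\|w\|_1\|w'\|_1,\qquad Q(w)\ge c\|w\|_2^2-C\|w\|^2.\tag{13}$$

For small $\varepsilon$, each $w\in H^2(\Omega)$ decomposes uniquely as
$$w=h\Psi+\sum_{j=1}^Jp_j\chi\psi_j+y,\qquad I_0y=\dots=I_Jy=0.\tag{14}$$
Here $h$ and the $p_j$ are functions on $\Gamma$, and $|h|_0+|p|_0\le C\|w\|$. Define
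$$g_0=\sqrt{M_1}\,\varepsilon^2\Delta_\Gamma h,\qquad g_j=(\varepsilon^2\Delta_\Gamma+\lambda_j)p_j,\qquad\mathcal N=\|\mathcal Aw\|+\varepsilon|p|_0+\varepsilon^2|h|_0.$$

**Lemma 3.** $\ \|y\|_2+|g|_0+\varepsilon|p|_2+\varepsilon^2|h|_{H^2}\le C\mathcal N.$

*Proof.* Let $\Delta_r$ be the Laplacian of the level sets of $r$. In the tube,
$$\mathcal A=\partial_z^2+\varepsilon(\Delta r-\chi b)\partial_z+\varepsilon^2\Delta_r-W''(u)+\varepsilon V'(u).$$
This equals $L+\varepsilon^2\Delta_\Gamma$ plus a second-order operator in $(\partial_z,\varepsilon\nabla_\Gamma)$ with coefficients $O(\varepsilon(1+|z|))$. The $\psi_j$ decay exponentially, and $I_j$ commutes with $\Delta_\Gamma$. Therefore
$$\|\mathcal A(p_j\chi\psi_j)-g_j\chi\psi_j\|\le C\varepsilon|p_j|_2\quad(j\ge1),\qquad|I_j\mathcal Ay|_0\le C\varepsilon\|y\|_2\quad(j\ge0).\tag{15}$$
The terms of order $1$ and $\varepsilon$ in $\mathcal A\Psi$ are $L\phi'$ and $\partial_z(L\phi_1+a_0\phi'+V(\phi))$. Both vanish, so $\mathcal A\Psi\in\varepsilon^2\mathcal S_0$. Since $\Psi$ depends only on $r$, we get
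$$\|\mathcal A(h\Psi)-g_0\chi\psi_0\|\le C(\varepsilon^2|h|_0+\varepsilon^3|h|_{H^2}).\tag{16}$$
Elliptic regularity on $\Gamma$ gives $|p|_2\le C(|p|_0+|g|_0)$ and $\varepsilon^2|h|_{H^2}\le C(\varepsilon^2|h|_0+|g|_0)$. Hence
$$f:=\mathcal Ay+\sum_{j=0}^Jg_j\chi\psi_j\quad\text{satisfies}\quad\|f\|\le C(\mathcal N+\varepsilon|g|_0).\tag{17}$$

Next we show that $-\langle\mathcal Ay,y\rangle\ge c\|y\|_1^2$. Up to $O(\varepsilon)\|y\|_1^2$, the left side is $\|\varepsilon\nabla y\|^2+\langle W''(\phi)y,y\rangle$. Choose cutoffs with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ for $|z|\le\varepsilon^{-1/2}$ and $\chi_1=0$ for $|z|\ge2\varepsilon^{-1/2}$. Splitting the form between $\chi_1y$ and $\chi_2y$ costs $O(\varepsilon)\|y\|^2$.

On the support of $\chi_2$ we have $W''(\phi)\ge K/2$. On the support of $\chi_1$ the normalized Jacobian is $1+O(\sqrt\varepsilon)$. There we apply, on each normal line, the spectral gap inequality
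$$-\int La\cdot a\ge c\|a\|_{H^1(\mathbb R)}^2-C\sum_{j=0}^J\Big(\int a\cdot\psi_j\Big)^2$$
to $a=\chi_1y$. The last sum contributes $O(\varepsilon^\infty)\|y\|^2$, because $I_jy=0$. This proves the claim.

Pairing (17) with $y$ now gives $\|y\|_1\le C(\|f\|+\varepsilon|g|_0)$, where the second term comes from the Jacobian. Elliptic regularity then gives $\|y\|_2\le C(\|f\|+|g|_0)$. Applying $I_j$ to (17) and using (15) gives $|g|_0\le C(\|f\|+\varepsilon\|y\|_2)$. For small $\varepsilon$ these inequalities prove the lemma. ∎

**Proposition 4.** *If every $(\Gamma_\theta,m_\theta)$ is pearling stable, then for small $\varepsilon$*
$$Q(w)\ge c\,\mathcal N^2-C\varepsilon^4\|w\|^2.$$

*Proof.* We expand $B(w)$ using (14).

*Step 1: the meander term.* Integrating in $z$, and then by parts on $\Gamma$, gives
$$B(h\Psi)=\int_\Gamma c_0h^2+\varepsilon^2c_2(\nabla h,\nabla h),$$
with $c_0,c_2$ smooth in $(s,\theta,\varepsilon)$. We claim that $c_0=O(\varepsilon^2)$.

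Fix a smooth $\gamma$. By (9) and (5), $F'(u)=\varepsilon^2m+\varepsilon^3f$ with $f\in\mathcal S$, and the $z$-derivative of the inner part of $f$ is $-v\phi-M_1^{-1}\Lambda\phi''$. Applying $-\varepsilon\partial_\tau$ and using (S1) gives
$$\mathbb Lw_\gamma\in-\varepsilon^3\chi\gamma\,(v\phi+M_1^{-1}\Lambda\phi'')+\varepsilon^4\mathcal S.$$
Since $\int\phi\cdot\phi'=\int\phi''\cdot\phi'=0$, we get $Q(w_\gamma)=O(\varepsilon^4)$. By (11) and (16), $\|\mathcal Aw_\gamma\|=O(\varepsilon^2)$. Then (11)–(13) give $B(\gamma\Psi)=O(\varepsilon^2)$.

As $\gamma$ is arbitrary, the first two Taylor coefficients of $c_0$ in $\varepsilon$ vanish. So, for all $h$,
$$|B(h\Psi)|\le C\varepsilon^2|h|_{H^1}^2.\tag{18}$$

*Step 2: the pearling terms.* Fix $j\ge1$ and drop the index. By (6), (9) and (5), $\mathcal A^*\rho+G'(u)\in m+\varepsilon\mathcal S$. Taking inner parts and using $\phi''=W'(\phi)$, we find that the inner part $\rho_0$ of $\rho$ solves
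$$L\rho_0=m-b\,\omega\phi'-(b^2+\eta_1-\eta_2)\phi''.$$
Put $P=\int|\psi'|^2$. From $L(z\phi')=2\phi''$, identity (2) and $(L-\lambda)(z\psi)=2\psi'$, we obtain
$$\int\phi''\cdot\xi=\tfrac12\int z\psi\cdot(L-\lambda)\psi'=P.$$
Consequently
$$-\int\rho_0\cdot W'''(\psi,\psi)=-\int L\rho_0\cdot\xi=-m\cdot S+b\int\omega\phi'\cdot\xi+(b^2+\eta_1-\eta_2)P.$$

We also have $\int W''\psi\cdot\psi=-\lambda-P$ and $\int\psi\cdot\psi'=0$. So the leading density on $\Gamma$ of $\varepsilon^{-1}G''(u)$, evaluated on $p\chi\psi$, is
$$\begin{aligned}&bH(|\varepsilon\nabla p|^2-\lambda p^2)-2b\,\mathrm{II}(\varepsilon\nabla p,\varepsilon\nabla p)+bp^2\int\big(V''(\psi,\psi)\cdot\phi'+2V'\psi\cdot\psi'\big)\\&\quad-b^2Pp^2-\eta_1(Pp^2+|\varepsilon\nabla p|^2)+\eta_2(\lambda+P)p^2.\end{aligned}$$
In the sum of the two contributions, the terms containing $P$ cancel. Hence, with the Lipschitz function $a=bH-\eta_1-2\max_i(b\kappa_i)$,
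$$B(p\chi\psi)\ge\int_\Gamma\big(\lambda(\eta_2-bH)-m\cdot S+b\beta\big)p^2+a|\varepsilon\nabla p|^2\ -\ C\varepsilon|p|_1^2.$$
Integration by parts gives
$$\int a|\varepsilon\nabla p|^2=\lambda\int ap^2-\int apg-\varepsilon^2\int p\,\nabla a\cdot\nabla p.$$
Let $q_*>0$ be the minimum of all the $q_{ij}$. Lemma 3 now yields
$$B(p_j\chi\psi_j)\ge q_*|p_j|_0^2-C\mathcal N^2/\varepsilon.\tag{19}$$

*Step 3: the cross terms.* Take two summands of (14) other than $y$, with amplitudes $a$ and $a'$. The value of $B$ on them is $\int_\Gamma(Da)a'$, where $D$ has order two in $\varepsilon\nabla_\Gamma$ and coefficients bounded in $C^\infty$.

For two pearling modes $j\neq l$,
$$(\lambda_l-\lambda_j)\int(Dp_j)p_l=\int(Dp_j)g_l-\int g_jD^*p_l-\int\big([\varepsilon^2\Delta_\Gamma,D]p_j\big)p_l.$$
The commutator is $\varepsilon$ times an operator of order three in $\varepsilon\nabla_\Gamma$. So the right side is $O(|p|_2|g|_0+\varepsilon|p|_2^2)=O(\mathcal N^2/\varepsilon)$. Since $\lambda_j\ne\lambda_l$, the cross term has the same bound.

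For the meander mode and a pearling mode, put $a=D1$. Then
$$\int(Dh)p_j=\int ahp_j+O(\varepsilon|h|_{H^1}|p|_1),\qquad\lambda_j\int ahp_j=\int ahg_j+\varepsilon^2\int\nabla(ah)\cdot\nabla p_j.$$
So this cross term is $O(|h|_{H^1}\mathcal N)$.

By (13) and Lemma 3, all terms containing $y$ are $O(|h|_{H^1}\mathcal N+\mathcal N^2/\varepsilon)$.

*Step 4: conclusion.* Combining these bounds with (12), (18) and (19),
$$Q(w)\ge\|\mathcal Aw\|^2+q_*\varepsilon^2|p|_0^2-C\big(\varepsilon\mathcal N^2+\varepsilon^2|h|_{H^1}\mathcal N+\varepsilon^4|h|_{H^1}^2\big).$$
The first two terms are at least $c\mathcal N^2-C\varepsilon^4|h|_0^2$. By interpolation and Lemma 3, $\varepsilon^2|h|_{H^1}\le\delta\mathcal N+C_\delta\varepsilon^2|h|_0$ for every $\delta>0$. Choose $\delta$ small, then $\varepsilon$ small, and use Young's inequality. ∎

Write $Q=(1-\varepsilon^4)Q+\varepsilon^4Q$. Applying Proposition 4 to the first part and (13) to the second gives $Q(w)\ge c\varepsilon^4\|w\|_2^2-C\varepsilon^4\|w\|^2$. For mean-zero $w$, put $\|w\|_*=\|\nabla\Delta^{-1}w\|$. Then $\|w\|^2\le\varepsilon^{-1}\|w\|_1\|w\|_*$, so
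$$Q(w)\ge c\varepsilon^4\|w\|_2^2-C\varepsilon^2\|w\|_*^2.\tag{20}$$

## 6. Proof of Theorem C

### 6.1 The approximate solution

Consider smooth families
$$\Gamma_t^\sigma=\{s+h(s,t,\sigma)\nu:\ s\in\Gamma_t\},\qquad m_t^\sigma=m_t+n(t,\sigma),$$
with $(h,n)=0$ at $\sigma=0$. Apply Proposition 2 with $\theta=(t,\sigma)$, and then set $\sigma=\varepsilon$. The residual
$$\mathcal R=\Big(\Lambda,\quad\frac{\mathbf M\cdot\int u}{\varepsilon|\mathbf M|^2}-A,\quad\varepsilon^{-2}\Pi\int u-\mathbf c_0\Big)$$
is smooth in $\varepsilon$. By (3), it vanishes at $\varepsilon=0$.

Adding $\sigma^k(h_k,n_k)+O(\sigma^{k+1})$ to $(h,n)$ changes $\mathcal R$ by $\varepsilon^k\mathcal T(h_k,n_k)+O(\varepsilon^{k+1})$, where $\mathcal T$ is the linearization of (3). To see this, replace the factor $\sigma^k$ by an independent parameter $\tau$ and apply Proposition 2 to the larger family. Then Taylor expand in $\tau$, and use uniqueness at $\tau=0$ and at $\tau=\sigma^k$.

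After pulling back to a fixed manifold,
$$\mathcal T(h,n)=\Big(M_2h_t+M_1\Delta_\Gamma^2h+D_3h-(n\cdot\mathbf M)H,\quad\int_\Gamma Hh,\quad|\Omega|\Pi K^{-2}n+\int_\Gamma\mathbf a\,h\Big).$$
Here $D_3$ is a differential operator of order at most three, and $\mathbf a$ is smooth with values in $\mathbf M^\perp$.

We show that $\mathcal T(h,n)=(f_1,f_2,f_3)$ has a smooth solution for all smooth data. Multiply the first equation by $H$ and integrate by parts. Given that equation, the condition $\frac d{dt}\int Hh=f_2'$ is equivalent to
$$(n\cdot\mathbf M)\int H^2=M_2f_2'-\int Hf_1+\int ah,$$
for a fixed smooth function $a$. Since $\int H^2>0$, we can substitute this expression for $n\cdot\mathbf M$ in the first equation.

The result is a linear fourth-order parabolic equation with a smoothing rank-one perturbation. It has a smooth solution on $[0,T]$ for any smooth initial value. Choose one with $\int Hh=f_2$ at $t=0$. The third equation and (4) then determine $n$.

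We can therefore remove the Taylor coefficients of $\mathcal R$ one at a time. Borel's lemma gives a family with $\mathcal R=O(\varepsilon^\infty)$. Let $u^a$ be the corresponding $u$ at $\sigma=\varepsilon$, plus a flat function of $t$ that makes its mass exactly $\varepsilon A\mathbf M+\varepsilon^2\mathbf c_0$.

Then $E(u^a)=O(\varepsilon^\infty)$, and by Proposition 2, $u^a(t)$ is a bilayer over $(\Gamma_t,m_t)$. Pearling stability persists for small $\sigma$, so (20) holds at $u^a$.

### 6.2 The error

We have
$$F'(u)=\varepsilon^4\Delta^2u+\mathcal K(u,\varepsilon\nabla u,\varepsilon^2\nabla^2u,\varepsilon)$$
with $\mathcal K$ smooth. Thus (1) is semilinear parabolic, and its solution exists as long as its $H^k$ norm stays bounded. The error $w=u_\varepsilon-u^a$ has mean zero and solves
$$\varepsilon^2w_t=\Delta\big(F'(u^a+w)-F'(u^a)+E(u^a)\big).\tag{21}$$
Let $[w]=\sum_{j\le2}\|\varepsilon^j\nabla^jw\|_{L^\infty}$. Sobolev's inequality at scale $\varepsilon$ gives $[w]\le C\varepsilon^{(1-d)/2}\|w\|_k$. Also $\|w(0)\|_k\le C\varepsilon^{-1/2}\delta_\varepsilon$, so $[w(0)]\le C\varepsilon^7$.

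Work on the maximal time interval on which $[w]\le\varepsilon^5$. There
$$\|F'(u^a+w)-F'(u^a)-\mathbb Lw\|\le C\varepsilon^5\|w\|_2.$$
Pair (21) with $-\Delta^{-1}w$. By (20), the nonlinear term is absorbed, and
$$\frac d{dt}\|w\|_*^2\le C\|w\|_*^2+O(\varepsilon^\infty).$$
Hence $\|w\|_*\le C\|w(0)\|+O(\varepsilon^\infty)$.

Since $[w]\le1$, Moser's composition inequality bounds the $\|\cdot\|_k$ norm of the difference of the two $\mathcal K$ terms by $C\|w\|_{k+2}$. By interpolation,
$$\frac{\varepsilon^4}2\frac d{dt}\|w\|_k^2\le-\|w\|_{k+3}^2+C\|w\|_{k+2}^2+O(\varepsilon^\infty)\le-\|w\|_k^2+C\|w\|_{-1}^2+O(\varepsilon^\infty).$$
As $\|w\|_{-1}\le\varepsilon^{-1}\|w\|_*$, we obtain $\|w\|_k\le C\varepsilon^{-1}\|w(0)\|_k+O(\varepsilon^\infty)$. Therefore
$$[w]\le C\varepsilon^{-1-d/2}\delta_\varepsilon+O(\varepsilon^\infty)\le C\varepsilon^6.$$
This improves the assumed bound, so the interval is all of $[0,T]$. A mean-zero error with $[w]=O(\varepsilon^6)$ preserves the bilayer properties. ∎

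## 7. Proof of Theorem B

Let $\mathsf E\subset\mathbb R^d$ be the orthogonal complement of $\{e:e\cdot\nu\equiv0\}$.

**Step 1: an approximate equilibrium.** Repeat §6.1 without time. The first component of $\mathcal T$ is now $\mathcal Jh-(n\cdot\mathbf M)H$. For any smooth data, we can solve
$$\mathcal T(h,n)=(f_1+e\cdot\nu,\ f_2,\ f_3)$$
for $h$, $n$ and $e\in\mathsf E$. To do so, subtract a multiple of $H$ from $h$ to reduce to $f_2=0$. Then solve on $Y$ by nondegeneracy, and use (4).

We obtain a bilayer $u^a$ over $(\Gamma,m)$ with $\Lambda=e_\varepsilon\cdot\nu+O(\varepsilon^\infty)$, where $e_\varepsilon\in\mathsf E$. Translation invariance gives $\int E(u^a)\cdot\partial_eu^a=0$ for every $e$. Taking $e=e_\varepsilon$ and using (9),
$$\int_\Gamma(e_\varepsilon\cdot\nu)^2\le C\varepsilon|e_\varepsilon|^2+O(\varepsilon^\infty).$$
So $e_\varepsilon$, $\Lambda$ and $E(u^a)$ are flat. Hence $\mathbb L\partial_eu^a=\partial_eE(u^a)$ is flat too.

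**Step 2: the spectrum.** Identify $\Gamma^\varepsilon$ with $\Gamma$ through the normal graph. This changes geometric quantities by $O(\varepsilon)$. Let $Y_\varepsilon$ consist of the mean-zero functions orthogonal to $\partial_eu^a$ for all $e\in\mathsf E$. Let $\mu_l^\varepsilon$ be the eigenvalues of $Q$ on $Y_\varepsilon$. We claim that
$$\varepsilon^{-4}\mu_l^\varepsilon\to\mu_l/M_1.\tag{22}$$

Let $\gamma\in Y$ be smooth. Differentiate (9) in $\tau$, and use that $\Lambda$ is flat at $\tau=0$, $\sigma=\varepsilon$. This gives
$$\mathbb Lw_\gamma=\varepsilon^4M_1^{-1}(\mathcal J\gamma+O(\varepsilon))\chi\phi'+O(\varepsilon^\infty).\tag{23}$$
The orthogonal projection of $w_\gamma$ onto $Y_\varepsilon$ has the form
$$\hat w_\gamma=w_\gamma-a-\varepsilon\partial_eu^a,\qquad a\in\mathbb R^N,\ e\in\mathsf E.$$
Since $\gamma\perp H$, the mass formula gives $|a|=O(\varepsilon^3)$, so $\|a\|=O(\varepsilon^{5/2})$. Since $\gamma$ is orthogonal to translations, (11) gives $|e|=O(\varepsilon)$.

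Call a family $w\in Y_\varepsilon$ *low* if $\|w\|=O(1)$ and $\mathcal N=O(\varepsilon^2)$. For low $w$, Lemma 3 gives $\|w-h\Psi\|=O(\varepsilon)$, and (12) gives $Q(a,w)=O(\varepsilon^{9/2})$. With (23), this yields
$$Q(\hat w_\gamma,w)=\varepsilon^4\Big(\int_\Gamma h\,\mathcal J\gamma+O(\varepsilon^{1/2})\Big).\tag{24}$$
By (11) and (16), $\hat w_\gamma$ is itself low, with $h=\gamma+O(\varepsilon)$. Let $\gamma$ range over the span of the first $l$ eigenfunctions on $Y$. The min–max principle then gives $\limsup\varepsilon^{-4}\mu_l^\varepsilon\le\mu_l/M_1$.

For the reverse inequality, take the first $l$ orthonormal eigenfunctions on $Y_\varepsilon$. By the upper bound and Proposition 4, they are low and their eigenvalues are $O(\varepsilon^4)$. By Lemma 3, their components $h$ are bounded in $H^2(\Gamma)$. Along a subsequence, these components converge in $L^2$ to orthogonal functions of norm $M_1^{-1/2}$. Each limit is orthogonal to all $e\cdot\nu$, by (11).

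The limits are also orthogonal to $H$. Indeed, integrating (14) gives
$$0=\varepsilon^{-1}\!\int_\Omega w=-\varepsilon\mathbf M\int_\Gamma Hh+\sum_j\int\psi_j\int_{\Gamma^\varepsilon}p_j+O\big(\varepsilon^2+\varepsilon|p|_0+\varepsilon^{-1/2}\|y\|\big).$$
Here $\lambda_j\int p_j=\int g_j=O(\varepsilon^2)$, and the last term is $O(\varepsilon^{3/2})$. So $\int Hh\to0$.

Thus the limits lie in $Y$. By (24), they are eigenfunctions of $\mathcal J$ on $Y$, with eigenvalues $M_1\lim\varepsilon^{-4}\mu_i^\varepsilon$ for $i\le l$. Since they are $l$ orthogonal eigenfunctions, $M_1\liminf\varepsilon^{-4}\mu_l^\varepsilon\ge\mu_l$. This proves (22).

**Step 3: the exact solution.** Let $\mathsf P$ be the orthogonal projection onto $Y_\varepsilon$. By (22) and nondegeneracy, $\mathsf P\mathbb L$ has an inverse of norm $O(\varepsilon^{-4})$ on $Y_\varepsilon$. Also $\|(1-\mathsf P)\mathbb Lw\|_k\le C\|w\|$. Elliptic regularity then gives
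$$\|(\mathsf P\mathbb L)^{-1}f\|_{k+4}\le C\varepsilon^{-4}\|f\|_k.$$

Take $k>d/2$ and $n\ge d+4$. On the ball $\|w\|_{k+4}\le\varepsilon^n$, the remainder $F'(u^a+w)-F'(u^a)-\mathbb Lw$ has Lipschitz constant $O(\varepsilon^{n+(1-d)/2})$ into $\|\cdot\|_k$. Since $\mathsf PF'(u^a)=O(\varepsilon^\infty)$, the contraction principle gives a unique $w\in Y_\varepsilon$ in this ball with $\mathsf PF'(u^a+w)=0$. By uniqueness, $w=O(\varepsilon^\infty)$ in every Sobolev norm.

Put $u_\varepsilon=u^a+w$. Then $F'(u_\varepsilon)=\text{const}+\partial_eu^a$ for some $e\in\mathsf E$. Pairing with $\partial_eu_\varepsilon$ gives $\langle\partial_eu^a,\partial_eu_\varepsilon\rangle=0$, which forces $e=0$. So $u_\varepsilon$ is an exact constrained critical point, and it is a bilayer over $(\Gamma,m)$.

The Hessian at $u_\varepsilon$ differs from $Q$ by $O(\varepsilon^\infty)\|\cdot\|_2^2$. By (13), its eigenvalues on $Y_\varepsilon$ also satisfy (22). The functions $\partial_eu_\varepsilon$, $e\in\mathsf E$, lie in its kernel. They span a complement of $Y_\varepsilon$ among mean-zero functions, and this complement is orthogonal up to $O(\varepsilon^\infty)$. The spectral assertions follow.

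Suppose finally that $\mu_1>0$, and fix $\varepsilon$. By the implicit function theorem, any $C^2$-nearby function of the same mass has a translate in $u_\varepsilon+Y_\varepsilon$. On $Y_\varepsilon$ the Hessian is $H^2$-coercive, by (13) and (22). The Taylor remainder of $F$ is $O(\|w\|_{C^2}\|w\|_{H^2}^2)$. This gives strict local minimality modulo translations. ∎

**Remark (vesicles).** For a nonspherical vesicle, rotations lie in the kernel of $\mathcal J$. They can be removed by symmetry. Let a finite group of isometries of $\Omega$ preserve $(\Gamma,\nu)$. By the uniqueness in Proposition 2, averaging over the group changes $u$ only by a flat term. Every step above can therefore be carried out among invariant functions. Theorem B then holds with nondegeneracy, spectrum and minimality understood in the invariant class. On a rectangular torus, symmetry under the coordinate reflections removes all rigid motions.
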